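\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bD{\mathbb D}\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\e{\varepsilon}\def\bk{\mathbf k}\def\bl{\mathbf l}
\def\He{\mathrm{He}}\def\dist{\mathrm{dist}}

\begin{document}

\title{Hyperbolic Anderson model with time-independent rough noise: exact rate of Gaussian approximation\\ in the whole solvability range}
\author{Claude}
\date{Autonomous unpublished manuscript}
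\maketitle

\begin{abstract}
\noindent We consider the one-dimensional hyperbolic Anderson model driven by a time-independent Gaussian noise with spectral density $|\xi|^{1-2H}$, $H<1/2$. For $H>1/4$, Balan and Yuan proved that the normalized integral of the solution over $[-R,R]$ is within $O(R^{-1/2})$ of the normal law in total variation. We prove this for every $H>-1/4$, which is exactly the range in which the equation has a solution. In the same range, we obtain an Edgeworth expansion of every order for the density, and we compute the limit of $\sqrt R$ times the total variation distance. This limit is non-zero, so that the rate is optimal, at all times outside a locally finite set. The functional limit theorem also extends to $H>-1/4$. The proofs use the finite speed of propagation and an estimate for the Malliavin derivative near the boundary of the light cone.
\end{abstract}

\tableofcontents

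\section{Introduction}

Consider a stochastic partial differential equation with constant initial data and spatially homogeneous noise, in the random field framework of Walsh \cite{walsh} and Dalang \cite{dalang}. For the heat equation with space-time white noise, Huang, Nualart and Viitasaari \cite{HNV} showed that the normalized integral of the solution over $[-R,R]$ is within $O(R^{-1/2})$ of the normal law in total variation. Quantitative central limit theorems (QCLT) of this kind were then obtained for the wave equation \cite{DNZ,BNQZ,BY22} and for noises which are rough in space \cite{NXZ,BHWXY,BY24}. Convergence of the densities was studied in \cite{KN,SH}. Recently, Li and Milesis \cite{LM} used the finite speed of propagation to treat measurable functions of the solution, when the noise is white in space. These results bound the error from above.

This article determines the asymptotic size of the error for the \emph{hyperbolic Anderson model}
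\begin{equation}\label{HAM}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=\dfrac{\partial^2u}{\partial x^2}(t,x)+\sqrt\theta\,u(t,x)\dot W(x),\quad t>0,\ x\in\bR,\\[6pt]
u(0,x)=1,\quad \dfrac{\partial u}{\partial t}(0,x)=0,
\end{cases}
\end{equation}
where $\theta>0$. The noise $W$ is an isonormal Gaussian process over the completion $\cH$ of $\cD(\bR)=C_c^\infty(\bR)$ for the inner product
\[
\langle\varphi,\psi\rangle=\int_\bR\cF\varphi(\xi)\overline{\cF\psi(\xi)}\,\mu(d\xi),\qquad \mu(d\xi)=|\xi|^{1-2H}d\xi,\qquad H<\tfrac12,
\]
with $\cF\varphi(\xi)=\int e^{-i\xi x}\varphi(x)dx$. For $H>0$, $\dot W$ is a multiple of the derivative of a fractional Brownian motion of index $H$, but the definition also makes sense for $H\le0$. Other normalizations of $\mu$ only change the value of $\theta$.

Let $G_t(x)=\frac121_{\{|x|<t\}}$. A (mild Skorohod) \textbf{solution} is a square-integrable random field satisfying
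\[
u(t,x)=1+\sqrt\theta\int_\bR\Big(\int_0^tG_{t-s}(x-y)u(s,y)\,ds\Big)W(\delta y).
\]
Wang, Xia and Zheng \cite[Theorem 1.1 and Proposition 1.4]{WXZ} proved that a solution exists if and only if $H>-1/4$, and that it is then unique and given by the chaos series \eqref{chaos} below. They also found the exact growth of its moments. We study
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-1\big)dx,\qquad \sigma_R^2(t)={\rm Var}\,F_R(t),\qquad X_R(t)=\frac{F_R(t)}{\sigma_R(t)}.
\]
Let $Z\sim N(0,1)$ and $d_{\rm TV}(X,Y)=\sup_B|\bP(X\in B)-\bP(Y\in B)|$. For $H\in(1/4,1/2)$, Balan and Yuan \cite{BY24} proved that $\sigma^2_R(t)/R$ has a positive limit, that $d_{\rm TV}(X_R(t),Z)\le CR^{-1/2}$, and that a functional limit theorem holds. To our knowledge, no central limit theorem was available for $H\le1/4$, and no lower bound for the rate was available for any $H<1/2$.

In the four theorems below, $\theta>0$ and $H\in(-\frac14,\frac12)$ are arbitrary.

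\begin{theorem}[Limiting covariance and third moment]\label{th-cov}
a) For $t,s\ge0$, the limits
\[
K_\theta(t,s)=\lim_{R\to\infty}\frac{\bE[F_R(t)F_R(s)]}{R},\qquad M_\theta(t)=\lim_{R\to\infty}\frac{\bE[F_R(t)^3]}{R}
\]
exist and are finite, and $K_\theta(t,t)>0$ if $t>0$.

b) There is an entire function $\Psi$, depending only on $H$, such that $M_\theta(t)=t^2\Psi(\theta t^{2H+2})$ and $\Psi(z)=c_3z^3+O(z^4)$ as $z\to0$, where
\[
c_3=64\pi^2\int_\bR\Big(\frac1{2\xi^2}-\frac{1-\cos\xi}{\xi^4}\Big)^3|\xi|^{3-6H}d\xi\in(0,\infty).
\]
In particular, $\cE_\theta=\{t>0;\,M_\theta(t)=0\}$ has finitely many points in each interval $(0,T]$.
\end{theorem}

\begin{theorem}[QCLT with exact rate]\label{th-QCLT}
For every $t>0$, there is a constant $C=C_{t,H,\theta}$ such that $d_{\rm TV}(X_R(t),Z)\le CR^{-1/2}$ for all $R\ge1$. Moreover,
\[
\lim_{R\to\infty}\sqrt R\;d_{\rm TV}\big(X_R(t),Z\big)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\frac{|M_\theta(t)|}{K_\theta(t,t)^{3/2}}.
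\]
Thus the distance is of exact order $R^{-1/2}$ for every $t\notin\cE_\theta$.
\end{theorem}

Theorem \ref{th-QCLT} comes from the first term of a complete expansion. Let $\phi$ be the density of $Z$, let $\He_n=(-1)^n\phi^{(n)}/\phi$, and let $\gamma_{j,R}$ be the $j$-th cumulant of $X_R(t)$. For $m\geq0$, put
\begin{equation}\label{edge}
\phi_{m,R}(x)=\phi(x)\sum_{\substack{l_1,\ldots,l_m\ge0\\ l_1+2l_2+\cdots+ml_m\le m}}\He_{3l_1+\cdots+(m+2)l_m}(x)\prod_{j=1}^m\frac1{l_j!}\Big(\frac{\gamma_{j+2,R}}{(j+2)!}\Big)^{l_j}.
\end{equation}
Thus $\phi_{0,R}=\phi$ and $\phi_{1,R}=\phi\,(1+\frac16\gamma_{3,R}\He_3)$.

\begin{theorem}[Edgeworth expansion]\label{th-edge}
Let $t>0$. For $R\ge1$, $X_R(t)$ has a density $p_R$ in the Schwartz space $\cS(\bR)$, and $|\gamma_{j,R}|\le C_jR^{1-j/2}$ for $j\ge3$. For all integers $m,k,N\ge0$, there is a constant $C$, not depending on $R\ge1$, such that
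\[
\sup_{x\in\bR}\,(1+|x|)^N\Big|\frac{d^k}{dx^k}\big(p_R-\phi_{m,R}\big)(x)\Big|\le CR^{-(m+1)/2}.
\]
\end{theorem}

\begin{theorem}[FCLT]\label{th-FCLT}
The process $\{R^{-1/2}F_R(t);t\ge0\}$ has a continuous modification. As $R\to\infty$, it converges in law in $C([0,\infty))$ to a centered Gaussian process with covariance $K_\theta$.
\end{theorem}

\begin{remark}
By \cite{WXZ}, the condition $H>-1/4$ cannot be weakened. One question is left open: we expect that $\cE_\theta$ is empty, but we have not proved it. The difficulty is that neither the covariance of $\dot W$ nor $\cF G_t$ has a constant sign. At a time $t\in\cE_\theta$, if there is one, Theorem \ref{th-QCLT} shows that the distance is $o(R^{-1/2})$.
\end{remark}

The proof in \cite{BY24} estimates increments of $Du$ and $D^2u$ by comparison with the equation driven by a noise which is white in time. That equation has no square-integrable solution for $H\le1/4$ \cite{BJQ}. We avoid such increments altogether. The variable $u(t,x)$ only depends on the noise near $[x-t,x+t]$, and the subspaces of $\cH$ attached to distant sets are nearly orthogonal. As in Breuer--Major theory (see \cite{arcones}), what matters is that these correlations are summable. We use this to construct a class of random variables which contains $F_R(t)$, is stable under the Gamma operators of Nourdin and Peccati \cite{NP10}, and whose members have fluctuations of order at most $\sqrt R$. The only kernel estimate needed here is obtained by a Laplace transform in time, following \cite{WXZ}.

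Theorem \ref{th-edge} also requires negative moments of $\|DF_R(t)\|$. For these, we show that the Malliavin derivative is deterministic to leading order near the boundary of the light cone. The passage from Gamma operators to the expansion follows the ideas of Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} and of Tudor and Yoshida \cite{TY}. Exact Berry--Esseen asymptotics on the Wiener space go back to \cite{NP09}. The recent expansions in \cite{MPS,ENP,Man} concern a single chaos or a finite sum of chaoses, and do not apply to $F_R(t)$. The numerical constant in Theorem \ref{th-QCLT} is the one found in \cite{SM} for sums of independent variables.

Section \ref{sec-prelim} contains the tools from Malliavin calculus, the near-orthogonality estimate and the bounds on the chaos kernels. The light cone estimate is proved in Section \ref{sec-cone}, and sums of local functionals are studied in Section \ref{sec-sums}. The four theorems are proved in Section \ref{sec-proofs}. Three elementary lemmas are collected in Appendix \ref{app}.

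\section{Preliminaries}\label{sec-prelim}

Throughout, we write
\[
\beta=1-2H\in(0,\tfrac32),\qquad b=1-\tfrac\beta2\in(\tfrac14,1),\qquad \rho(r)=(1+|r|)^{-1-\beta}.
\]
Note that $\rho$ is integrable. We fix $T>0$, and work with times in $[0,T]$. Constants may depend on $H,\theta,T$, on a fixed time $t>0$ and on fixed indices such as $k,p$. They never depend on $R$, on spatial positions, or on the order $n$ of a chaos.

The Fourier transform identifies $\cH^{\otimes n}$ with the functions $g\in L^2(\mu^{\otimes n})$ satisfying $g(-\xi)=\overline{g(\xi)}$. We denote its norm by $\|\cdot\|$, and we also write $\|f\|=\|\cF f\|_{L^2(\mu^{\otimes n})}$ for complex-valued $f\in L^1(\bR^n)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, with $2\le p<\infty$.

\subsection{Malliavin calculus}

We use the notation of \cite{nualart}: $I_n$ is the multiple integral, $D$ the derivative, $\delta$ the divergence and $L=-\delta D$ the Ornstein--Uhlenbeck generator, with pseudo-inverse $L^{-1}$. We put $\|Y\|_{k,p}=\sum_{j=0}^k\|D^jY\|_{L^p(\Omega;\cH^{\otimes j})}$. A family is \emph{bounded in $\bD^\infty$} if it is bounded for each of these norms. Hypercontractivity, the multiplier theorem and Meyer's inequalities \cite[Sections 1.4, 1.5]{nualart} give
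\begin{gather}
\|I_n(f)\|_{k,p}\le C_{k,p}^n\sqrt{n!}\,\|f\|\quad(n\ge1),\label{hyper}\\
\|L^{-1}Y\|_{k,p}\le C_{k,p}\|Y\|_{k,p},\qquad \|Y-\bE Y\|_p\le C_p\|DY\|_{L^p(\Omega;\cH)}.\label{meyer}
\end{gather}
For $Y,Y'\in\bD^\infty$, let $\Gamma(Y,Y')=\langle DY,-DL^{-1}Y'\rangle$. By duality,
\begin{equation}\label{cov}
{\rm Cov}(Y,Y')=\bE\,\Gamma(Y,Y').
\end{equation}
Define $\Gamma_0(Y)=Y$ and $\Gamma_j(Y)=\Gamma(Y,\Gamma_{j-1}(Y))$. By \cite{NP10}, the cumulants of $Y$ are
\begin{equation}\label{cum}
\kappa_{j+1}(Y)=j!\,\bE\,\Gamma_j(Y).
\end{equation}

\begin{lemma}\label{lem-ibp}
Let $(X_R)$ and $(Y_R)$ be bounded in $\bD^\infty$, and assume that $\sup_R\bE\|DX_R\|^{-p}<\infty$ for all $p$. Then the functions $\xi\mapsto\bE[Y_Re^{i\xi X_R}]$ form a bounded subset of $\cS(\bR)$.
\end{lemma}

\begin{proof}
This is the usual integration by parts \cite[Section 2.1]{nualart}. The family $DX_R/\|DX_R\|^2$ is bounded in $\bD^\infty(\cH)$, and $\delta:\bD^\infty(\cH)\to\bD^\infty$ is continuous. Hence $\cT_RY=\delta(YDX_R/\|DX_R\|^2)$ maps bounded families to bounded families. By duality,
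\[
(i\xi)^N\frac{d^k}{d\xi^k}\bE[Y_Re^{i\xi X_R}]=i^k\,\bE\big[e^{i\xi X_R}\,\cT_R^N(Y_RX_R^k)\big],
\]
and the right-hand side is bounded uniformly in $\xi$ and $R$.
\end{proof}

\subsection{Local functionals}

For an open set $U\subset\bR$, let $\cH_U$ be the closure of $\cD(U)$ in $\cH$. We say that $Y\in\bD^\infty$ is \emph{$U$-local} if it is measurable with respect to $\{W(\varphi);\varphi\in\cH_U\}$, or equivalently if its chaos kernels belong to the spaces $\cH_U^{\otimes n}$. In this case $L^{-1}Y$ is $U$-local, and $D^kY$ takes values in $\cH_U^{\otimes k}$.

A real function $f\in L^1(\bR^n)$ with $\|f\|<\infty$ and compact support in $U^n$ belongs to $\cH_U^{\otimes n}$. Indeed, its mollifications converge to $f$ in norm, and each of them is a limit in $\cD(U^n)$ of sums of tensor products.

\begin{lemma}\label{lem-angle}
Let $U,V$ be open sets of Lebesgue measure at most $m_0$. Then $\cH_U\subset L^1(\bR)$, and there is $C=C(m_0,H)$ such that
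\[
|\langle\varphi,\psi\rangle|\le C\rho(\dist(U,V))\,\|\varphi\|\,\|\psi\|,\qquad\varphi\in\cH_U,\ \psi\in\cH_V.
\]
\end{lemma}

\begin{proof}
By density, we may take $\varphi\in\cD(U)$ and $\psi\in\cD(V)$. We have $|\cF\varphi|^2\le\|\varphi\|_{L^1}^2\le m_0\|\varphi\|_{L^2}^2$. Splitting Plancherel's formula at $|\xi|=r$, we get
\[
2\pi\|\varphi\|_{L^2}^2\le2rm_0\|\varphi\|_{L^2}^2+r^{-\beta}\|\varphi\|^2.
\]
The choice $r=\pi/(2m_0)$ gives $\|\varphi\|_{L^1}\le C\|\varphi\|$, which proves the first assertion.

If $\dist(U,V)\le1$, the inequality follows from Cauchy--Schwarz. Otherwise, since $0<\beta<2$ and the supports are disjoint,
\[
\langle\varphi,\psi\rangle=c_\beta\int_{\bR^2}\frac{(\varphi(x)-\varphi(y))(\psi(x)-\psi(y))}{|x-y|^{1+\beta}}dxdy=-2c_\beta\int_{\bR^2}\frac{\varphi(x)\psi(y)}{|x-y|^{1+\beta}}dxdy.
\]
This is bounded in absolute value by $2c_\beta\dist(U,V)^{-1-\beta}\|\varphi\|_{L^1}\|\psi\|_{L^1}$.
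\end{proof}

\begin{lemma}\label{lem-local}
Let $U,V$ be as above, and put $\varrho=\rho(\dist(U,V))$. Let $Y$ be $U$-local and $Y'$ be $V$-local.

a) For $k\ge1$, $|\langle D^kY,D^kY'\rangle|\le C\varrho\,\|D^kY\|\,\|D^kY'\|$ almost surely.

b) The variables $\langle DY,DY'\rangle$ and $\Gamma(Y,Y')$ are $(U\cup V)$-local, and their $\|\cdot\|_{k,p}$-norms are at most $C\varrho\,\|Y\|_{k+1,2p}\|Y'\|_{k+1,2p}$.
\end{lemma}

\begin{proof}
Let $\Pi_U,\Pi_V$ be the orthogonal projections onto $\cH_U,\cH_V$. By Lemma \ref{lem-angle}, $\Pi_V\Pi_U$ has norm at most $C\varrho$. Take $f\in\cH_U^{\otimes i}$, $g\in\cH_V^{\otimes j}$ and $1\le r\le\min(i,j)$. The contraction $f\otimes_rg$ does not change if we apply $\Pi_V\Pi_U$ to one of the contracted variables of $f$. Hence
\[
\|f\otimes_rg\|\le C\varrho\,\|f\|\,\|g\|.
\]
This gives a). By the Leibniz rule, $D^k\langle DY,DY'\rangle$ is a finite sum of permutations of the tensors $D^{j+1}Y\otimes_1D^{k-j+1}Y'$, $0\le j\le k$. The bound for $\langle DY,DY'\rangle$ follows by H\"older's inequality. For $\Gamma(Y,Y')$, replace $Y'$ by $-L^{-1}Y'$ and use \eqref{meyer}. Locality is clear.
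\end{proof}

\subsection{The chaos expansion of the solution}

The solution is
\begin{equation}\label{chaos}
u(t,x)=1+\sum_{n\ge1}\theta^{n/2}u_n(t,x),\qquad u_n(t,x)=I_n\big(f_n(\cdot,x;t)\big),
\end{equation}
where, with $(t_{n+1},x_{n+1})=(t,x)$,
\begin{align}
f_n(x_1,\ldots,x_n,x;t)&=\int_{0<t_1<\cdots<t_n<t}\ \prod_{j=1}^nG_{t_{j+1}-t_j}(x_{j+1}-x_j)\,dt_1\ldots dt_n\nonumber\\
&=\frac1{2^nn!}\Big(t-\sum_{j=1}^n|x_{j+1}-x_j|\Big)_+^n.\label{fn}
\end{align}
For $\lambda=a+i\tau$ with $a>0$, the Laplace transform in $t$ is therefore
\begin{equation}\label{lap}
\int_0^\infty e^{-\lambda t}f_n(x_1,\ldots,x_n,x;t)\,dt=\frac1\lambda\prod_{j=1}^nr_\lambda(x_{j+1}-x_j),\qquad r_\lambda(y)=\frac{e^{-\lambda|y|}}{2\lambda}.
\end{equation}
In Section \ref{sec-cone} we need an exponentially tilted version of $r_\lambda$. For $0<\nu\le a$, put
\begin{equation}\label{def-q}
q(y)=e^{(a-\nu)y}r_\lambda(y),\qquad \omega(\eta)=1+\frac{|\eta|}{|\lambda|}.
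\end{equation}
The choice $\nu=a$ gives $q=r_\lambda$.

\begin{lemma}\label{lem-chain}
For $n\ge1$ and $x,\eta_0\in\bR$, let $Q(y_1,\ldots,y_n)=e^{i\eta_0y_1}\prod_{j=1}^nq(y_{j+1}-y_j)$, where $y_{n+1}=x$. Then, with $C$ depending only on $H$,
\[
\|Q\|\le\big(C\nu^{-1/2}|\lambda|^{-b}\big)^n\,\omega(\eta_0)^{\beta/2}.
\]
\end{lemma}

\begin{proof}
Integrating successively in $y_1,\ldots,y_n$, we find $|\cF Q(\xi)|=\prod_{j=1}^n|\cF q(\eta_j)|$, where $\eta_j=\eta_0-\xi_1-\cdots-\xi_j$. Moreover, $|\xi_j|=|\eta_j-\eta_{j-1}|\le|\lambda|\,\omega(\eta_j)\omega(\eta_{j-1})$. Hence
\[
\|Q\|^2\le\omega(\eta_0)^\beta\Big(|\lambda|^\beta\int_\bR|\cF q(\eta)|^2\omega(\eta)^{2\beta}d\eta\Big)^n,
\]
and we apply Lemma \ref{lem-res}.
\end{proof}

We will invert Laplace transforms as follows. Let $t\mapsto g(t)\in L^1(\bR^n)$ be continuous and of polynomial growth, with $g(0)=0$. Suppose that its Laplace transform $g^\sharp$ satisfies $\int\|g^\sharp(a+i\tau)\|d\tau<\infty$. Then $\tau\mapsto\cF g^\sharp(a+i\tau)(\xi)$ is integrable for almost every $\xi$. The scalar inversion formula gives, for such $\xi$,
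\begin{equation}\label{inv}
\cF g(t)(\xi)=\frac1{2\pi}\int_\bR e^{\lambda t}\,\cF g^\sharp(\lambda)(\xi)\,d\tau,\qquad\lambda=a+i\tau,
\end{equation}
and norms can be estimated by Minkowski's inequality.

\begin{lemma}\label{lem-un}
For $s,t\in[0,T]$, $x\in\bR$ and $n\ge1$,
\[
\|u_n(t,x)-u_n(s,x)\|_{k,p}\le C^nn^{-bn}|t-s|^{1/4}.
\]
Consequently, $\|u_n(t,x)\|_{k,p}\le C^nn^{-bn}$, the series \eqref{chaos} converges in $\bD^\infty$, and
\[
\|u(t,x)-u(s,x)\|_{k,p}\le C|t-s|^{1/4}.
\]
\end{lemma}

\begin{proof}
Take $a=\nu=n$ and $\eta_0=0$ in Lemma \ref{lem-chain}. The norm of \eqref{lap} is then at most $C^nn^{-n/2}|\lambda|^{-1-nb}$. We have $|e^{\lambda t}-e^{\lambda s}|\le2e^{nT}|\lambda|^{1/4}|t-s|^{1/4}$ and $|\lambda|\ge n$. By \eqref{inv},
\[
\|f_n(\cdot,x;t)-f_n(\cdot,x;s)\|\le C^nn^{-n/2-(n-1)b}|t-s|^{1/4}\int_\bR|1+i\tau|^{-3/4-b}d\tau.
\]
The integral is finite because $b>1/4$. We conclude using \eqref{hyper}, $n!\le n^n$ and $u_n(0,x)=0$.
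\end{proof}

By \eqref{fn}, $f_n(\cdot,x;t)$ is supported in $[x-t,x+t]^n$. So $u_n(t,x)$ and $u(t,x)$ are $U$-local for every open set $U\supset[x-t,x+t]$. Translations act on $\cH$ as a strongly continuous unitary group. Therefore the fields $u_n$ are jointly stationary in $x$, and $x\mapsto u(t,x)$ is continuous in $\bD^\infty$.

\section{The Malliavin derivative near the light cone}\label{sec-cone}

For $1\le j\le n$, let $f_{n,j}(\cdot\,;z,x,t)$ be the function of $n-1$ variables obtained from $f_n(\cdot,x;t)$ by fixing $x_j=z$. These are the chaos kernels of $D_zu(t,x)$. With $d=t-|x-z|$, they all vanish if $d\le0$, and $f_{1,1}=d/2$ if $d>0$. The next lemma shows that the random terms are of smaller order as $d\to0$.

\begin{lemma}\label{lem-cone}
If $n\ge2$, $t\le T$ and $d=t-|x-z|\in(0,1]$, then
\[
\|f_{n,j}(\cdot\,;z,x,t)\|\le C^nn^{-n/2-bn}\,d^{9/8}.
\]
\end{lemma}

\begin{proof}
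By reflection, we may assume that $x\ge z$. By \eqref{lap}, the Laplace transform of $f_{n,j}$ in the time variable is $\Phi_1\otimes\Phi_2$, where
\[
\Phi_1=\frac1\lambda\,r_\lambda(x_2-x_1)\cdots r_\lambda(z-x_{j-1}),\qquad\Phi_2=r_\lambda(x_{j+1}-z)\cdots r_\lambda(x-x_n).
\]
Here $\Phi_1=1/\lambda$ if $j=1$, and $\Phi_2=r_\lambda(x-z)$ if $j=n$. Let $0<\nu\le a$. Lemma \ref{lem-chain}, applied without tilt, gives
\[
\|\Phi_1\|\le|\lambda|^{-1}\big(Ca^{-1/2}|\lambda|^{-b}\big)^{j-1}\le|\lambda|^{-1}\big(C\nu^{-1/2}|\lambda|^{-b}\big)^{j-1}.
\]
The arguments of the factors of $\Phi_2$ add up to $x-z$, so that
\[
\Phi_2=e^{-(a-\nu)(x-z)}\,q(x_{j+1}-z)\cdots q(x-x_n).
\]
We write the first factor $q$ as $q(y)=\frac1{2\pi}\int e^{i\eta_0y}\cF q(\eta_0)d\eta_0$. Minkowski's inequality and Lemmas \ref{lem-chain} and \ref{lem-res} yield, also when $j=n$,
\begin{align*}
\|\Phi_2\|&\le e^{-(a-\nu)(x-z)}\big(C\nu^{-1/2}|\lambda|^{-b}\big)^{n-j}\int_\bR|\cF q(\eta_0)|\,\omega(\eta_0)^{\beta/2}d\eta_0\\
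&\le Ce^{-(a-\nu)(x-z)}\big(C\nu^{-1/2}|\lambda|^{-b}\big)^{n-j}\nu^{-1/8}|\lambda|^{-7/8}.
\end{align*}
Now choose $\nu=n$ and $a=n/d$. Then $at-(a-\nu)(x-z)=ad+\nu(x-z)\le n(1+T)$. By \eqref{inv},
\[
\|f_{n,j}(\cdot\,;z,x,t)\|\le C^nn^{-(n-1)/2}\int_\bR|a+i\tau|^{-15/8-(n-1)b}d\tau\le C^nn^{-(n-1)/2}\Big(\frac dn\Big)^{7/8+(n-1)b}.
\]
Finally, $7/8+(n-1)b>9/8$, because $n\ge2$ and $b>1/4$.
\end{proof}

\begin{proposition}\label{prop-neg}
For every $t>0$ and $p\geq2$,
\[
\sup_{R\ge1}\bE\|DF_R(t)\|^{-p}<\infty\qquad\text{and}\qquad\inf_{R\ge1}\sigma_R(t)>0.
\]
\end{proposition}

\begin{proof}
Let $0<\e\le\min(1,t)$ and
\[
\psi=1_{[R+t-\e,\,R+t]}-1_{[R+t,\,R+t+\e]}.
\]
Then $|\cF\psi(\xi)|=4\sin^2(\e\xi/2)/|\xi|$. The formula $\cF h=(2\pi)^{-1}|\xi|^{-\beta}\cF\psi$ therefore defines an element $h\in\cH$, with $\|h\|^2=C\e^{1+\beta}\le C$. By Plancherel's theorem, contracting a kernel with $h$ in one variable amounts to integrating it against $\psi$ in that variable. Hence
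\[
Y_\e:=\langle DF_R(t),h\rangle=\sum_{n\ge1}\theta^{n/2}\sum_{j=1}^nI_{n-1}\Big(\int_{-R}^R\int_\bR f_{n,j}(\cdot\,;z,x,t)\,\psi(z)\,dz\,dx\Big).
\]
Write $x=R-v$ and $z=R+t-w$. On the support of $\psi$ we have $z\ge R\ge x$, so $t-|x-z|=w-v$. Only the triangle $0\le v<w\le\e$ contributes, and $\psi=1$ there. The term $n=1$ is thus
\[
\bE Y_\e=\sqrt\theta\int_{0<v<w<\e}\frac{w-v}2\,dv\,dw=\frac{\sqrt\theta\,\e^3}{12}.
\]
For the other terms, Lemma \ref{lem-cone} and \eqref{hyper} give
\[
\|Y_\e-\bE Y_\e\|_p\le\e^2\,\e^{9/8}\sum_{n\ge2}C^nn^{-bn}\le C_p\,\e^{3+1/8}.
\]
Since $Y_\e\le C\|DF_R(t)\|$, Markov's inequality shows that, for some $c>0$ and every $p$,
\[
\bP\big(\|DF_R(t)\|<c\,\e^3\big)\le\bP\big(Y_\e<\tfrac12\bE Y_\e\big)\le C_p\,\e^{p/8}.
\]
This holds uniformly in $R\ge1$ and $\e\le\min(1,t)$, and proves the first assertion. For the second, fix $\e$ and note that $\bE Y_\e=\bE[F_R(t)W(h)]\le C\sigma_R(t)$.
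\end{proof}

\section{Sums of local functionals}\label{sec-sums}

For $\bk=(k_1,\ldots,k_m)\in\bZ^m$, let $U_\bk=\bigcup_{i=1}^m(k_i-T-2,k_i+T+2)$. Let $\Lambda_R=\bZ\cap[-2R,2R]$. A \emph{weight} on $\bZ^m$ is a function $w\ge0$ such that
\[
|w|:=\max_{1\le i\le m}\ \sup_{k\in\bZ}\ \sum_{\bk:\,k_i=k}w(\bk)<\infty.
\]
In particular, $\sum_{\bk\in\Lambda_R^m}w(\bk)\le5|w|R$ for $R\ge1$.

\begin{definition}\label{def-ext}
A family $(S_R)_{R\ge1}$ is \emph{extensive} if, for some $m\geq1$ and some weight $w$ on $\bZ^m$, we can write $S_R=\sum_{\bk\in\Lambda_R^m}Y_{R,\bk}$, where $Y_{R,\bk}$ is $U_\bk$-local and
\[
\|Y_{R,\bk}\|_{j,p}\le C_{j,p}\,w(\bk)\qquad\text{for all }j,p,R,\bk.
\]
\end{definition}

By Lemma \ref{lem-un}, $F_R(t)$ is extensive for $t\le T$. We take $m=1$, $w=1$ and
\[
Y_{R,k}=\int_{[k,k+1]\cap[-R,R]}\big(u(t,x)-1\big)dx.
\]
In the same way, every finite linear combination of the variables $F_R(t)$, $t\le T$, is extensive. So is $|t-s|^{-1/4}(F_R(t)-F_R(s))$, with constants which do not depend on $s\ne t$ in $[0,T]$.

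\begin{proposition}\label{prop-ext}
Let $(S_R)$ and $(S_R')$ be extensive.

a) The families $\langle DS_R,DS_R'\rangle$ and $\Gamma(S_R,S_R')$ are extensive.

b) We have $|\bE S_R|\le CR$ and $\|S_R-\bE S_R\|_{j,p}\le C\sqrt R$ for all $j,p$. The constants depend on the family only through $m$, $|w|$ and the constants in Definition \ref{def-ext}.
\end{proposition}

\begin{proof}
Let $w$ and $w'$ be the two weights, defined on $\bZ^m$ and $\bZ^{m'}$. Put
\[
\rho(\bk,\bl)=\sum_{i\le m}\sum_{i'\le m'}\rho(k_i-l_{i'}),\qquad w''(\bk,\bl)=w(\bk)\,w'(\bl)\,\rho(\bk,\bl).
\]
Then $\rho(\dist(U_\bk,U_\bl))\le C\rho(\bk,\bl)$. For fixed $\bk$,
\[
\sum_\bl w'(\bl)\rho(\bk,\bl)\le mm'|w'|\sum_{l\in\bZ}\rho(l),
\]
and the symmetric bound holds for fixed $\bl$. Hence $w''$ is a weight on $\bZ^{m+m'}$, with $|w''|\le mm'|w||w'|\sum_l\rho(l)$.

a) Expand by bilinearity and apply Lemma \ref{lem-local}.b) to each term. The sets $U_\bk$ and $U_\bl$ have uniformly bounded measure, and the weight obtained is $w''$.

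b) The bound on the mean is immediate. For $j\ge1$, Lemma \ref{lem-local}.a) gives
\[
\|D^jS_R\|^2\le C\sum_{\bk,\bl\in\Lambda_R^m}\rho(\bk,\bl)\,\|D^jY_{R,\bk}\|\,\|D^jY_{R,\bl}\|.
\]
Taking $L^{p/2}(\Omega)$-norms, and using $w''$ with $w'=w$, we obtain
\[
\|D^jS_R\|^2_{L^p(\Omega;\cH^{\otimes j})}\le C\sum_{\bk,\bl\in\Lambda_R^m}w''(\bk,\bl)\le CR.
\]
The case $j=0$ follows from the case $j=1$ and \eqref{meyer}.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Limiting covariance and third moment}

We prove Theorem \ref{th-cov}. Write $\bar u=u-1$.

\medskip
\textbf{Step 1. (existence of the limits)}
Let $Y_1,Y_2,Y_3$ be centered and local in the open intervals of radius $T+1$ around $0,y,z$, respectively. By \eqref{cov} and the product rule,
\begin{align*}
\bE[Y_1Y_2Y_3]&=\bE[Y_2\Gamma(Y_3,Y_1)]+\bE[Y_3\Gamma(Y_2,Y_1)]\\
&=\bE\,\Gamma\big(Y_2,\Gamma(Y_3,Y_1)\big)+\bE\,\Gamma\big(Y_3,\Gamma(Y_2,Y_1)\big).
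\end{align*}
Lemma \ref{lem-local}.b) therefore gives
\begin{equation}\label{tree}
|\bE[Y_1Y_2]|\le C\rho(y)\prod_{i=1}^2\|Y_i\|_{1,4},\qquad|\bE[Y_1Y_2Y_3]|\le C\varpi(y,z)\prod_{i=1}^3\|Y_i\|_{2,8},
\end{equation}
where $\varpi(y,z)=\rho(y)\rho(z)+\rho(y-z)(\rho(y)+\rho(z))$ is integrable on $\bR^2$. By stationarity and dominated convergence, the limits in part a) exist and are equal to
\begin{align*}
K_\theta(t,s)&=2\int_\bR\bE[\bar u(t,0)\bar u(s,y)]\,dy,\\
M_\theta(t)&=2\int_{\bR^2}\bE[\bar u(t,0)\bar u(t,y)\bar u(t,z)]\,dy\,dz.
\end{align*}
The same argument applies with $u_n$ in place of $\bar u$.

\medskip
\textbf{Step 2. (the second chaos)}
Fix $t>0$. From \eqref{fn},
\[
\cF f_2(\cdot,0;t)(\xi_1,\xi_2)=\int_0^t\frac{\sin((t-s)(\xi_1+\xi_2))}{\xi_1+\xi_2}\,\frac{1-\cos(s\xi_1)}{\xi_1^2}\,ds.
\]
Its symmetrization $g$ is real and continuous, and
\begin{equation}\label{g-bound}
|g(\xi_1,\xi_2)|\le\frac C{1+\xi_1^2}\qquad\text{if }|\xi_1+\xi_2|\le2.
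\end{equation}
Moreover,
\[
A_t(\xi):=g(\xi,-\xi)=\int_0^t(t-s)\frac{1-\cos(s\xi)}{\xi^2}\,ds=\frac{t^2}{2\xi^2}-\frac{1-\cos(t\xi)}{\xi^4}>0.
\]
The formulas for the second and third moments of double integrals give
\begin{gather*}
\bE[u_2(t,0)u_2(t,y)]=2\int_{\bR^2}e^{iy(\xi_1+\xi_2)}g(\xi_1,\xi_2)^2\,\mu^{\otimes2}(d\xi),\\
\bE[u_2(t,0)u_2(t,y)u_2(t,z)]=8\int_{\bR^3}e^{iy(\xi_3-\xi_2)+iz(\xi_1-\xi_3)}g(\xi_1,-\xi_2)g(\xi_2,-\xi_3)g(\xi_3,-\xi_1)\,\mu^{\otimes3}(d\xi).
\end{gather*}
Both integrals converge absolutely, since $g\in L^2(\mu^{\otimes2})$.

In the first, take $\xi_1+\xi_2$ as a new variable. In the second, take $(\xi_3-\xi_2,\xi_1-\xi_3)$. In each case, the integral over the remaining variable is continuous at the origin. This follows from \eqref{g-bound} and dominated convergence, because $2\beta-4<-1$ and $3\beta-6<-1$. By Lemma \ref{lem-zero},
\begin{align}
\int_\bR\bE[u_2(t,0)u_2(t,y)]\,dy&=4\pi\int_\bR A_t(\xi)^2|\xi|^{2\beta}d\xi\in(0,\infty),\label{two}\\
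\int_{\bR^2}\bE[u_2(t,0)u_2(t,y)u_2(t,z)]\,dy\,dz&=32\pi^2\int_\bR A_t(\xi)^3|\xi|^{3\beta}d\xi\in(0,\infty).\label{three}
\end{align}
By orthogonality, $\sigma_R^2(t)\ge\theta^2\,\bE\big(\int_{-R}^Ru_2(t,x)dx\big)^2$. Hence \eqref{two} implies that $K_\theta(t,t)>0$. This proves a).

\medskip
\textbf{Step 3. (analyticity)}
The map $\varphi\mapsto t^{-H}\varphi(\cdot/t)$ is unitary on $\cH$, and \eqref{fn} shows that $f_n(\cdot,tx;t)=t^nf_n(\cdot/t,x;1)$. So the field $\{u(t,tx)\}_{x\in\bR}$ has the law of the solution at time $1$ with parameter $\theta t^{2H+2}$. Therefore
\[
M_\theta(t)=t^2\Psi(\theta t^{2H+2}),\qquad\text{where }\Psi(\theta)=M_\theta(1).
\]
Put
\[
c(n_1,n_2,n_3)=2\int_{\bR^2}\bE[u_{n_1}(1,0)u_{n_2}(1,y)u_{n_3}(1,z)]\,dy\,dz.
\]
By stationarity, this is symmetric in $(n_1,n_2,n_3)$. It vanishes if $n_1+n_2+n_3$ is odd, since $W$ and $-W$ have the same law. By \eqref{tree} and Lemma \ref{lem-un}, $|c(n_1,n_2,n_3)|\le\prod_iC^{n_i}n_i^{-bn_i}$. It follows that
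\[
\Psi(\theta)=\sum_{N\ge2}\theta^N\sum_{n_1+n_2+n_3=2N}c(n_1,n_2,n_3)
\]
extends to an entire function.

We claim that $c(n_1,1,n_3)=0$. Fix $z$ and let $Y=u_{n_1}(1,0)u_{n_3}(1,z)$. This variable is $U$-local for a bounded set $U$, so $\varphi=\bE[DY]\in\cH_U\subset L^1(\bR)$. We have
\[
\bE[u_1(1,y)Y]=\langle f_1(\cdot,y;1),\varphi\rangle=\int_\bR e^{-iy\xi}\,\frac{1-\cos\xi}{\xi^2}\,\overline{\cF\varphi(\xi)}\,|\xi|^\beta d\xi.
\]
This is integrable in $y$, by Lemma \ref{lem-angle}. The function multiplying $e^{-iy\xi}$ is integrable, continuous, and zero at $\xi=0$. By Lemma \ref{lem-zero}, the integral in $y$ is zero, which proves the claim.

The only triple with $n_1+n_2+n_3\le6$ and no entry equal to $1$ is $(2,2,2)$. By \eqref{three}, $\Psi(\theta)=c_3\theta^3+O(\theta^4)$ with the stated constant $c_3>0$. In particular, $\Psi$ is not identically zero, and has finitely many zeros in each bounded set. This proves b).\qed

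\subsection{Edgeworth expansion}

We prove Theorem \ref{th-edge}. Fix $t>0$ and omit it from the notation. Let $\e=R^{-1/2}$. For functions $g_R$, we write $g_R=O_\cS(\e^l)$ if $\{\e^{-l}g_R;R\ge1\}$ is bounded in $\cS(\bR)$.

\medskip
\textbf{Step 1. (Gamma operators)}
By Theorem \ref{th-cov}.a) and Proposition \ref{prop-neg}, there is $c>0$ such that $\sigma_R^2\ge cR$ for all $R\ge1$. By Proposition \ref{prop-ext}.a) and induction, $\Gamma_j(F_R)$ is extensive for every $j$. Put
\[
\bar\Gamma_j=\Gamma_j(X_R)-\bE\,\Gamma_j(X_R).
\]
Since $\Gamma_j(X_R)=\sigma_R^{-j-1}\Gamma_j(F_R)$, Proposition \ref{prop-ext}.b) and \eqref{cum} give
\begin{equation}\label{gam}
\|\bar\Gamma_j\|_{k,p}\le C\e^j\quad(j\ge0),\qquad|\gamma_{j,R}|\le C\e^{j-2}\quad(j\ge3).
\end{equation}
In particular, $X_R=\bar\Gamma_0$ is bounded in $\bD^\infty$.

\medskip
\textbf{Step 2. (uniform non-degeneracy)}
The family $V_R=\|DF_R\|^2$ is extensive, and $\bE V_R\ge\sigma_R^2\ge cR$ by the Poincar\'e inequality. By Proposition \ref{prop-ext}.b) and Markov's inequality, $\bP(V_R<cR/2)\le C_pR^{-2p}$ for every $p$. Together with Proposition \ref{prop-neg}, this gives
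\[
\bE[(R/V_R)^p]\le(2/c)^p+R^p\big(\bE V_R^{-2p}\big)^{1/2}\,\bP(V_R<cR/2)^{1/2}\le C.
\]
As $\sigma_R^2\le CR$, we conclude that $\sup_{R\ge1}\bE\|DX_R\|^{-p}<\infty$ for all $p$. Let $\chi(\xi)=\bE e^{i\xi X_R}$. By Lemma \ref{lem-ibp} and \eqref{gam},
\begin{equation}\label{chi}
\chi=O_\cS(1),\qquad\bE[\bar\Gamma_je^{i\xi X_R}]=O_\cS(\e^j).
\end{equation}
In particular, $X_R$ has a density in $\cS(\bR)$.

\medskip
\textbf{Step 3. (an equation for $\chi$)}
By \eqref{cov}, the chain rule and \eqref{cum}, for $j\ge1$,
\[
\bE[\bar\Gamma_{j-1}e^{i\xi X_R}]=i\xi\,\bE[\Gamma_j(X_R)e^{i\xi X_R}]=i\xi\Big(\frac{\gamma_{j+1,R}}{j!}\chi(\xi)+\bE[\bar\Gamma_je^{i\xi X_R}]\Big).
\]
We start from $\chi'(\xi)=i\bE[\bar\Gamma_0e^{i\xi X_R}]$ and use this identity for $j=1,\ldots,m+1$. Since $\gamma_{2,R}=1$, we obtain
\begin{equation}\label{ode}
\chi'+\xi\chi=P'\chi+r,\qquad\chi(0)=1,
\end{equation}
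where
\[
P(\xi)=\sum_{j=3}^{m+2}\frac{\gamma_{j,R}}{j!}(i\xi)^j,\qquad r(\xi)=i(i\xi)^{m+1}\bE[\bar\Gamma_{m+1}e^{i\xi X_R}].
\]
By \eqref{gam} and \eqref{chi}, the coefficients of $P$ are $O(\e)$ and $r=O_\cS(\e^{m+1})$.

\medskip
\textbf{Step 4. (iteration)}
Let $\cK$ be the operator of Lemma \ref{lem-K}, and let $e_l=e^{-\xi^2/2}P^l/l!$. Equation \eqref{ode} is equivalent to
\[
\chi=e_0+\cK(P'\chi)+\cK r.
\]
Also $\cK(P'e_l)=e_{l+1}$, since $P(0)=0$. The remainders $\Delta_l=\chi-\sum_{j<l}e_j$ therefore satisfy
\[
\Delta_0=\chi,\qquad\Delta_{l+1}=\cK(P'\Delta_l)+\cK r.
\]
Since $\cK$ is continuous on $\cS(\bR)$, induction gives $\Delta_l=O_\cS(\e^l)$ for $0\le l\le m+1$. By the multinomial formula, this means that
\[
\chi(\xi)=e^{-\xi^2/2}\sum_{l_1+\cdots+l_m\le m}\ \prod_{j=1}^m\frac1{l_j!}\Big(\frac{\gamma_{j+2,R}\,(i\xi)^{j+2}}{(j+2)!}\Big)^{l_j}+O_\cS(\e^{m+1}).
\]
By \eqref{gam}, the term with index $(l_1,\ldots,l_m)$ is $O_\cS(\e^{l_1+2l_2+\cdots+ml_m})$. The terms with $\sum_jjl_j>m$ can thus be moved to the remainder. Since $\int e^{i\xi x}\He_n(x)\phi(x)dx=(i\xi)^ne^{-\xi^2/2}$, the other terms add up to $\int e^{i\xi x}\phi_{m,R}(x)dx$. Fourier inversion is continuous on $\cS(\bR)$, so $p_R-\phi_{m,R}=O_\cS(\e^{m+1})$.\qed

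\subsection{Quantitative CLT}

We prove Theorem \ref{th-QCLT}. By Theorem \ref{th-edge} with $m=1$, $k=0$ and $N=2$,
\[
d_{\rm TV}(X_R(t),Z)=\frac12\int_\bR|p_R-\phi|\,dx=\frac{|\gamma_{3,R}|}{12}\int_\bR|\He_3|\,\phi\,dx+O(R^{-1}),
\]
uniformly in $R\ge1$. The polynomial $\He_3(x)=x^3-3x$ changes sign at $0$ and $\pm\sqrt3$, and $(1-x^2)\phi(x)$ is a primitive of $\He_3\phi$. Hence
\[
\int_\bR|\He_3|\,\phi\,dx=2\phi(0)+8\phi(\sqrt3)=\frac{2(1+4e^{-3/2})}{\sqrt{2\pi}}.
\]
The upper bound follows from $|\gamma_{3,R}|\le CR^{-1/2}$. The limit follows from Theorem \ref{th-cov}, since
\[
\sqrt R\,\gamma_{3,R}=\frac{\bE[F_R(t)^3]/R}{(\sigma_R^2(t)/R)^{3/2}}\longrightarrow\frac{M_\theta(t)}{K_\theta(t,t)^{3/2}}.
\]
\qed

\subsection{Functional CLT}

We prove Theorem \ref{th-FCLT}. It is enough to work on $[0,T]$, for arbitrary $T$.

\medskip
\textbf{Step 1. (tightness)}
Proposition \ref{prop-ext}.b), applied to $|t-s|^{-1/4}(F_R(t)-F_R(s))$, gives
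\[
\|F_R(t)-F_R(s)\|_p\le C\sqrt R\,|t-s|^{1/4},\qquad s,t\in[0,T],\ R\ge1.
\]
Moreover, $F_R(0)=0$. Kolmogorov's criterion with $p>4$ yields the continuous modification and the tightness of $\{R^{-1/2}F_R;R\ge1\}$.

\medskip
\textbf{Step 2. (finite-dimensional convergence)}
Let $S_R=\sum_ja_jF_R(t_j)$ be a finite linear combination, and put $Y_R=R^{-1/2}S_R$. By Theorem \ref{th-cov},
\[
v_R:=\bE Y_R^2\longrightarrow v:=\sum_{j,l}a_ja_lK_\theta(t_j,t_l).
\]
Since $S_R$ is extensive, Proposition \ref{prop-ext} gives $\|\Gamma(Y_R,Y_R)-v_R\|_2\le CR^{-1/2}$. By \eqref{cov}, the characteristic function $\chi$ of $Y_R$ satisfies
\[
\chi'(\xi)=-\xi\,\bE[\Gamma(Y_R,Y_R)e^{i\xi Y_R}]=-v_R\,\xi\,\chi(\xi)+O(|\xi|R^{-1/2}).
\]
Hence $|\chi(\xi)-e^{-v_R\xi^2/2}|\le C\xi^2R^{-1/2}$, and $Y_R$ converges in law to $N(0,v)$. The Cram\'er--Wold theorem completes the proof.\qed

\appendix
\section{Integral inequalities}\label{app}

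\begin{lemma}\label{lem-res}
Let $\lambda=a+i\tau$ and $0<\nu\le a$, and let $q,\omega$ be given by \eqref{def-q}. Then, with $C$ depending only on $H$,
\[
\int_\bR|\cF q|^2\,\omega^{2\beta}d\eta\le C\nu^{-1}|\lambda|^{-2},\qquad\int_\bR|\cF q|\,\omega^{\beta/2}d\eta\le C\nu^{-1/8}|\lambda|^{-7/8}.
\]
\end{lemma}

\begin{proof}
Put $z_1=\nu+i\tau$ and $z_2=2a-\nu+i\tau$. Then ${\rm Re}\,z_j\ge\nu$, $|z_j|\le2|\lambda|$, and
\[
\cF q(\eta)=\frac1{2\lambda}\Big(\frac1{z_1+i\eta}+\frac1{z_2-i\eta}\Big)=\frac1{(z_1+i\eta)(z_2-i\eta)}.
\]
On $\{|\eta|\le4|\lambda|\}$ we have $\omega\le5$. There we use the first expression, together with
\[
\int_\bR\frac{d\eta}{|z_j\pm i\eta|^2}\le\frac\pi\nu,\qquad\int_{|\eta|\le4|\lambda|}\frac{d\eta}{|z_j\pm i\eta|}\le C\log\Big(2+\frac{|\lambda|}\nu\Big)\le C\Big(\frac{|\lambda|}\nu\Big)^{1/8}.
\]
On $\{|\eta|>4|\lambda|\}$, the second expression gives $|\cF q|\le4\eta^{-2}$, while $\omega\le2|\eta|/|\lambda|$. Since $2\beta<3$, this region contributes at most $C|\lambda|^{-3}$ to the first integral and $C|\lambda|^{-1}$ to the second. We conclude using $\nu\le|\lambda|$.
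\end{proof}

\begin{lemma}\label{lem-zero}
Let $g\in L^1(\bR^d)$ be continuous at $0$. If $\cF g\in L^1(\bR^d)$, then $\int\cF g(y)\,dy=(2\pi)^dg(0)$.
\end{lemma}

\begin{proof}
Let $\e\to0$ in the identity
\[
\int\cF g(y)\,e^{-\e|y|^2/2}dy=(2\pi)^d\int g(\zeta)\,\frac{e^{-|\zeta|^2/(2\e)}}{(2\pi\e)^{d/2}}\,d\zeta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-K}
The operator $\cK g(\xi)=\int_0^\xi e^{(s^2-\xi^2)/2}g(s)\,ds$ is continuous on $\cS(\bR)$. The function $y=\cK g$ is the solution of $y'+\xi y=g$ with $y(0)=0$.
\end{lemma}

\begin{proof}
The second assertion is a direct computation. Splitting the integral at $\xi/2$, we get
\[
|\cK g(\xi)|\le|\xi|\Big(e^{-3\xi^2/8}\sup_s|g(s)|+\sup_{|s|\ge|\xi|/2}|g(s)|\Big).
\]
This controls $(1+|\xi|)^N|\cK g(\xi)|$ for every $N$. The derivatives are controlled by induction, using the differential equation.
\end{proof}

\end{document}
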